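\documentclass[final]{svjour3}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\A}{\mathsf{A}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}

\begin{document}

\title{Cavity-loss limit for passive QND gravitational-wave detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optical losses decide how far an interferometer can go below the Standard Quantum Limit (SQL). We derive a sum rule for all passive interferometers whose cavities have a loss rate of at least $\gamma_l$. It bounds the noise at one frequency by an integral of the sensitivity at the others, and it holds at any optical power. To first order in $\gamma_l$ it gives exactly the least low-frequency loss noise compatible with a prescribed noise curve, which is strictly below that of the Sagnac speed meter. As $\gamma_l\to0$, the best ratio $S^h/h_{\rm SQL}^2$ that can be held over a band $[\Omega_1,\Omega_2]$ is asymptotic to $(2/\pi)\gamma_l(\Omega_2-\Omega_1)\Omega_1^{-2}\ln(\Omega_2/\gamma_l)$, for any squeezing and any detection efficiency below unity. Negative optical inertia attains this value.
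\end{abstract}

\section{Introduction}

Quantum noise in laser interferometric gravitational-wave (GW) detectors consists of shot noise and radiation-pressure noise, whose balance defines the Standard Quantum Limit (SQL). Third-generation detectors are to work down to a few hertz, where radiation pressure is the larger of the two. Quantum Non-Demolition (QND) schemes such as variational readout \cite{Kimble} and the speed meter \cite{BK,Purdue,Chen03} can beat the SQL there over a broad band, by an amount that depends on optical losses.

Chen, Danilishin, Khalili and M\"uller-Ebhardt \cite{CDKM} compared these schemes in the presence of loss. In the notation of Table~\ref{tab}, their result for the variational Sagnac speed meter is
\begin{equation}\label{SM}
 \xi^2=\frac12\left[\frac{s+\epsilon}{\mathcal K_{\rm SM}}
   +\frac{\epsilon\,\mathcal K_{\rm SM}}{1+s\epsilon}\right]
   +\frac{\gamma_l}{2\gamma}\,\mathcal K_{\rm PM}\,,
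\end{equation}
where $\mathcal K_{\rm SM}=4J\gamma/(\gamma^2+\Omega^2)^2$ and $\mathcal K_{\rm PM}=2J\gamma/[\Omega^2(\gamma^2+\Omega^2)]$. The bracket gives the detection-loss limit
\begin{equation}\label{old}
 \xi^2\ge\sqrt{\epsilon(s+\epsilon)/(1+s\epsilon)}\,.
\end{equation}
The last term of Eq.\,\eqref{SM} comes from loss in the cavities and grows as $\Omega^{-2}$ at low frequencies. Those authors favoured the speed meter over the variational position meter, and suggested that optical inertia might circumvent Eq.\,\eqref{old}.

Later work has followed two lines. The first treats particular lossy topologies in detail: filter cavities \cite{Khalili10}, Sagnac interferometers \cite{Danilishin15}, multiple carriers \cite{Korobko15}, and numerical comparisons among schemes \cite{Miao14}. Closest to the present paper is the two-carrier negative inertia of Khalili {\it et al.} \cite{Khalili11}. They estimated its loss noise as $\xi^2\sim\gamma_l\delta/\Omega^2$, with $\delta$ the detuning, and left open how to reach loss-limited sensitivity.

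The second line gives limits that hold for all topologies. These are the quantum Cram\'er--Rao bound \cite{Tsang11,Miao17}, the optical-dissipation limit of Miao, Smith and Evans \cite{MSE} (see also \cite{Korobko23}), and the dissipative quantum limit \cite{KZ}. The first two tend to zero as the power grows, and the third vanishes for a free mass. None of them says whether the last term of Eq.\,\eqref{SM} is avoidable.

This paper settles that question for passive interferometers, with three results:
(i) a {\it sum rule}, valid at finite loss and any power, that bounds the noise at one frequency in terms of the whole noise curve (Sec.\,\ref{sec:rule});
(ii) the {\it least coefficient} of the $\gamma_l/\Omega^2$ term for any prescribed curve, with a topology that approaches it (Sec.\,\ref{sec:opt});
(iii) the {\it best broadband SQL-beating factor}, which replaces Eq.\,\eqref{old} when the topology is free (Sec.\,\ref{sec:inertia}).
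The use of analyticity follows the tradition of the Bode--Fano limits \cite{Fano} and Mizuno's theorem \cite{Mizuno}. The fixed resource here is the loss rate, not the stored energy.

\begin{table}[t]
\begin{tabular}{|c|l|}
\hline
Quantity & Description\\ \hline
$M$, $L$, $\omega_o$, $I_c$ & Mirror mass, arm length, pump frequency, circulating power\\
$J=4\omega_oI_c/(MLc)$ & Normalized power\\
$\gamma$ & Half-bandwidth of a cavity\\
$\gamma_l=cA^2/(4L)$ & Amplitude loss rate, for loss $A^2$ per bounce\\
$s=e^{-2r}\le1$ & Input squeeze factor\\
$\epsilon=(1-\eta)/\eta$ & Detection loss, for quantum efficiency $\eta$\\
$\xi^2=S^h/h_{\rm SQL}^2$ & SQL-beating factor, $h_{\rm SQL}^2=8\hbar/(M\Omega^2L^2)$\\
$\Sigma=\Omega^2\xi^2$ & One-sided force noise in units of $2\hbar M$\\ \hline
\end{tabular}
\caption{Notation.}\label{tab}
\end{table}

\section{Quantum noise of passive interferometers}\label{sec:model}

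\subsection{The class of topologies}

We use the standard linearized description and set $\hbar=M=1$. A free mass with coordinate $x$ is driven by the tidal force $F$ and coupled to finitely many optical modes. Let $\mathbf z$ be the vector of their quadratures, and let $\mathbf u$, $\mathbf v$ be those of the incoming and outgoing fields. Then
\begin{equation}\label{eom}
 \dot{\mathbf z}=\A\mathbf z-\C^T\mathbf u+\sigma\g x\,,\qquad
 \mathbf v=\mathbf u+\C\mathbf z\,,\qquad
 \ddot x=\g^T\mathbf z+F\,.
\end{equation}
The matrix $\sigma=-\sigma^T$ rotates every pair of quadratures by $90^\circ$. The real vector $\g$ selects the pumped arm modes, and $|\g|^2=J$. By a {\it passive interferometer} we mean a system \eqref{eom} with the following properties.

\begin{enumerate}
\item The real constant matrices $\A$, $\C$ commute with $\sigma$, and $\A+\A^T=-\C^T\C$. This describes any network of cavities, beam splitters and circulators.
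\item Every mode is lossy. That is, $\C$ consists of a port block $\C_p$ and a loss block $\sqrt{2\gamma_l}\,\mathbf 1$. The loss channels carry independent vacuum in, and their outputs are not observed. Any additional loss counts as an unobserved port.
\item The port inputs are stationary, with one-sided spectral matrix at least $s\mathbf 1$ (vacuum is $\mathbf 1$). Frequency-dependent squeezing and entangled inputs are thus allowed.
\item A fixed set of commuting output quadratures is measured with efficiency $\eta$, and the photocurrents are combined by arbitrary linear filters. Output filter cavities are part of the network.
\end{enumerate}

The class contains position meters, speed meters, variational readout, detuned signal recycling, multiple carriers and conditional squeezing \cite{Ma}. The power and the number of cavities are unrestricted. Property 2 holds when no cavity is longer than the arms or has better mirrors.

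Optical springs may make the mass unstable. As usual, we allow feedback from the photocurrents to the mass, which leaves the signal-referred noise unchanged \cite{BC,KZ}. Since $\A$ is stable, every unstable mode involves $x$ and can be driven by a force. An arbitrarily weak additional tuned readout makes all such modes observable, so stabilization is always possible.

\subsection{Sum noise}

With time dependence $e^{-i\Omega t}$, a force estimate has the form $\hat F=\f^T(\mathbf v+\sqrt\epsilon\,\mathbf n)$, where $\mathbf n$ is vacuum noise. The weight $\f(\Omega)$ is a complex combination of the measured quadratures. These commute, so $\f'^T\sigma\f=0$ for any two weights. Define
\begin{equation}\label{adj}
 \R=(-i\Omega-\A^T)^{-1},\qquad \w=\R(\C^T\f+\g)\,,\qquad \kk=\f-\C\w\,.
\end{equation}
Multiplying the first of Eqs.\,\eqref{eom} by $\w^T$ and using the other two gives
\[
 \hat F=F+(\Omega^2-\g^T\sigma\w)\,x+\kk^T\mathbf u+\sqrt\epsilon\,\f^T\mathbf n\,.
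\]
The estimate is therefore unbiased when
\begin{equation}\label{unb}
 \g^T\sigma\w=\Omega^2 .
\end{equation}
If the detector responds to $x$ at all, this condition can be met at all but finitely many frequencies. At negative frequencies we take $\f(-\Omega)=\overline{\f(\Omega)}$. The loss part of $\kk$ is $-\sqrt{2\gamma_l}\,\w$, so the sum noise obeys
\begin{equation}\label{noise}
 2\Sigma\ge s|\kk|^2+\epsilon|\f|^2 ,\qquad \Sigma\ge\gamma_l|\w|^2 .
\end{equation}
Equations \eqref{unb} and \eqref{noise} immediately give $\xi^2\ge\gamma_l\Omega^2/J$, which is the arm-loss limit of Ref.\,\cite{MSE} in this model. Our task is to bound $|\w|$ without reference to $J$.

We need a few consequences of passivity. One has $\R+\R^\dagger=\R^\dagger\C^T\C\R=\R\C^T\C\R^\dagger$. Hence $\U=1-\C\R\C^T$ is unitary, and for any fixed vector $\w_0$,
\begin{equation}\label{pars}
 \C\R^\dagger=-\U^\dagger\C\R\,,\qquad
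 \int_{-\infty}^\infty|\C\R\w_0|^2\,d\Omega=2\pi|\w_0|^2 .
\end{equation}
Now take unbiased estimates at two frequencies $\Omega$, $\Omega'$. Start from $\w'^T\sigma(\A+\A^T)\w=-(\C\w')^T\sigma\C\w$, substitute $\A^T\w=-i\Omega\w-\C^T\f-\g$ and its primed version, and use Eq.\,\eqref{unb} and $\f'^T\sigma\f=0$. The result is
\begin{equation}\label{two}
 \kk'^T\sigma\kk-i(\Omega+\Omega')\,\w'^T\sigma\w=\Omega^2-\Omega'^2 .
\end{equation}
This is the conservation of commutators, written for two frequencies.

\section{Sum rule for cavity losses}\label{sec:rule}

\subsection{Formulation}

For $\mu\ge0$ and $X>0$ define $\lambda(\mu)\ge0$ and $\Phi(X)$ by
\begin{equation}\label{Phi}
 \cosh^2\lambda=(1+\mu s)(1+\mu\epsilon)\,,\qquad
 \Phi(X)=\max_{\mu\ge0}\,[\lambda(\mu)-\mu X]\,.
\end{equation}
The derivative satisfies $\lambda'^2=[(s-\epsilon)^2+4s\epsilon\cosh^2\lambda]/\sinh^22\lambda$ and decreases from $\infty$ to $0$. The maximizer is therefore unique, positive and continuous in $X$. One finds $\Phi\simeq(s+\epsilon)/(4X)$ for large $X$. For small $X$ and $\epsilon>0$, $\Phi\simeq\ln(2\sqrt{s\epsilon}/X)-1$.

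\paragraph{Sum rule.}
{\it Let $\Omega_0>0$ and $\Sigma_0=\Sigma(\Omega_0)<\infty$. Let $\mu(\Omega)\ge0$ be any bounded measurable function that vanishes near $\Omega_0$ and at large $\Omega$, and put $\lambda=\lambda(\mu(\Omega))$. Every passive interferometer satisfies}
\begin{equation}\label{rule}
 \Sigma_0\ge\frac{2\gamma_l}{\pi}\int_0^\infty\!\left[\lambda
 -\mu\,\frac{(\Omega^2+\Omega_0^2)(\sqrt\Sigma+\sqrt{\Sigma_0})^2}{(\Omega^2-\Omega_0^2)^2}
 -\frac{2\sqrt{\Sigma\Sigma_0}\,\sinh\lambda}{s\,|\Omega^2-\Omega_0^2|}\right]d\Omega\,.
\end{equation}
When $\Omega_0$ and $\Sigma_0$ are small, the bracket reduces to $\lambda-\mu\xi^2$, whose maximum is $\Phi(\xi^2)$. Sensitivity at any frequency thus carries a definite cost in low-frequency force noise. The next three subsections prove Eq.\,\eqref{rule}.

\subsection{Reduction to a speed meter}

Let $\f_0$, $\w_0$, $\kk_0$ describe the estimate at $\Omega_0$. For each of these quantities form the divided difference, for example $\tilde\w=(\w-\w_0)/[i(\Omega-\Omega_0)]$. Subtracting Eqs.\,\eqref{adj} at the two frequencies gives
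\begin{equation}\label{tilde}
 \tilde\w=\R(\C^T\tilde\f+\w_0)\,.
\end{equation}
Equation \eqref{two} with $\Omega'=\Omega_0$, together with $\w_0^T\sigma\w_0=0$, gives
\begin{equation}\label{e}
 \w_0^T\sigma\tilde\w=1-e\,,\qquad
 e(\Omega)=\frac{\kk_0^T\sigma\kk(\Omega)}{\Omega^2-\Omega_0^2}\,.
\end{equation}
Compare these with Eqs.\,\eqref{adj} and \eqref{unb}. The coupling $\g$ has been replaced by $\w_0$ and the factor $\Omega^2$ by unity, as for a meter coupled to velocity. The power has dropped out.

Introduce
\begin{equation}\label{defs}
 d=1-\w_0^T\sigma\R\w_0\,,\quad G=\C\R\w_0\,,\quad P=\U\tilde\f\,,\quad Q=\tilde\kk\,.
\end{equation}
Equation \eqref{tilde} implies $G=P-Q$ and, with Eq.\,\eqref{e}, $d-e=\w_0^T\sigma\R\C^T\tilde\f$. Since $\R(\Omega)^T=\R(-\Omega)^\dagger$, the first of Eqs.\,\eqref{pars} yields
\begin{equation}\label{resp}
 \w_0^T\sigma\R\C^T\tilde\f=-G(-\Omega)^T\sigma P(\Omega)\,.
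\end{equation}
We then have three relations:
\begin{gather}
 P(-\Omega)^T\sigma P(\Omega)=0\,,\qquad
 Q(-\Omega)^T\sigma P(\Omega)=d(\Omega)-e(\Omega)\,,\nonumber\\
 Q(-\Omega)^T\sigma Q(\Omega)=e(-\Omega)-e(\Omega)\,.\label{three}
\end{gather}
The first holds because $\U(-\Omega)^T=\U(\Omega)^\dagger$ and the measured quadratures commute. The second follows from the first and Eq.\,\eqref{resp}. The third follows on expanding $Q$ and using $\bar\kk^T\sigma\kk=0$, which is Eq.\,\eqref{two} at $\Omega'=-\Omega$.

\subsection{Inequality at one frequency}

Fix $\Omega>0$ and combine the frequencies $\pm\Omega$:
\begin{gather*}
 \pp=\begin{pmatrix}P(\Omega)\\ \overline{P(-\Omega)}\end{pmatrix},\qquad
 \qq=\begin{pmatrix}Q(\Omega)\\ \overline{Q(-\Omega)}\end{pmatrix},\qquad
 \tau=-i\begin{pmatrix}0&\sigma\\ \sigma&0\end{pmatrix},\\
 D=d(\Omega)+\overline{d(-\Omega)}\,,\qquad E=e(\Omega)+\overline{e(-\Omega)}\,.
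\end{gather*}
The matrix $\tau$ is Hermitian with eigenvalues $\pm1$. Write $\pp_\pm$, $\qq_\pm$ for the components in its eigenspaces. Equations \eqref{three} become
\begin{equation}\label{stack}
 |\pp_+|=|\pp_-|\,,\qquad i\qq^\dagger\tau\pp=D-E\,,\qquad
 |\qq_+|^2-|\qq_-|^2=-2\Im E\,.
\end{equation}
For any real $\phi$ put $\alpha=\sin(\phi+i\lambda)$, so that $|1\pm\alpha|=\cosh\lambda\pm\sin\phi$. Then
\begin{align}
 2\Im[\alpha(D-E)]-|\pp-\qq|^2
 &=2\Re\bigl[(1+\alpha)\qq_+^\dagger\pp_++(1-\alpha)\qq_-^\dagger\pp_-\bigr]-|\pp|^2-|\qq|^2\nonumber\\
 &\le2|\pp|W-|\pp|^2-|\qq|^2 ,\label{CS}
\end{align}
where $\sqrt2\,W=(|\qq_+|+|\qq_-|)\cosh\lambda+(|\qq_+|-|\qq_-|)\sin\phi$. Using $\sin^2\phi\le\cosh^2\lambda$ and Eq.\,\eqref{stack}, we get
\[
 W^2\le|\qq|^2\cosh^2\lambda-2\cosh\lambda\sin\phi\,\Im E\,.
\]
Insert this and $2|\pp|W\le(1+\mu\epsilon)|\pp|^2+W^2/(1+\mu\epsilon)$ into Eq.\,\eqref{CS}. By the definition of $\lambda$,
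\begin{multline*}
 2\Im(\alpha D)-|\pp-\qq|^2\le\mu\bigl(\epsilon|\pp|^2+s|\qq|^2\bigr)\\
 +2\sinh\lambda\cos\phi\,\Re E+\frac{2\mu\epsilon}{1+\mu\epsilon}\cosh\lambda\sin\phi\,\Im E\,.
\end{multline*}
Because $\mu\epsilon/(1+\mu\epsilon)\le\tanh^2\lambda$, the second line is at most $2|E|\sinh\lambda$.

It remains to express the right side through the noise. Equation \eqref{noise} and the triangle inequality give
\[
 \epsilon|P(\pm\Omega)|^2+s|Q(\pm\Omega)|^2\le\frac{2(\sqrt\Sigma+\sqrt{\Sigma_0})^2}{(\Omega\mp\Omega_0)^2}\,,\qquad
 |E|\le\frac{4\sqrt{\Sigma\Sigma_0}}{s\,|\Omega^2-\Omega_0^2|}\,.
\]
Let $T(\Omega)$ denote the sum of the two terms subtracted from $\lambda$ in Eq.\,\eqref{rule}. We have shown that, for every $\phi$,
\begin{equation}\label{point}
 |G(\Omega)|^2+|G(-\Omega)|^2\ge2\Im(\alpha D)-4T\,.
\end{equation}
This includes the frequencies where $\mu=0$.

\subsection{Integration over frequency}

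We now choose $\phi(\Omega)$ so that $\alpha$ is causal. Extend $\lambda$ as an even function and set
\begin{equation}\label{psi}
 \psi(z)=\frac1\pi\int_{-\infty}^\infty\frac{\lambda(t)\,dt}{t-z}\,,\qquad \Im z>0\,.
\end{equation}
The boundary value is $\psi=\phi+i\lambda$, and $\psi(-\Omega)=-\overline{\psi(\Omega)}$. The function $\psi$ lies in the Hardy space $H^2$ and has bounded imaginary part. Hence $|\sin\psi|\le{\rm const}\,|\psi|$ and $|\sin\psi-\psi|\le{\rm const}\,|\psi|^2$. Also $d-1\in H^2$, since $\A$ is stable.

It follows that $d\sin\psi-\psi=(d-1)\sin\psi+(\sin\psi-\psi)$ lies in $H^1$, so its integral over the real axis vanishes \cite{Garnett}. Taking the imaginary part,
\[
 \int_0^\infty\Im(\alpha D)\,d\Omega=2\int_0^\infty\lambda\,d\Omega\,.
\]
Integrating Eq.\,\eqref{point} and using Eq.\,\eqref{pars} gives $2\pi|\w_0|^2\ge4\int_0^\infty(\lambda-T)\,d\Omega$. Together with $\Sigma_0\ge\gamma_l|\w_0|^2$, this is Eq.\,\eqref{rule}.

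\subsection{An estimate at finite loss}

Suppose that $\xi^2\le X$ on $[\Omega_1,\Omega_2]$. Take $\Omega_0=\Omega_1$, and take $\mu$ constant on $[u_1\Omega_1,\Omega_2]$ with $u_1>1$. The integral is elementary:
\begin{equation}\label{finite}
 X\Omega_1\ge\frac{2\gamma_l}{\pi}\left[\lambda u
 -\mu X\Bigl(u+2\ln(u-1)-\frac2{u-1}\Bigr)
 -\frac{X\sinh\lambda}{s}\ln(u^2-1)\right]_{u=u_1}^{u=\Omega_2/\Omega_1}.
\end{equation}
Consider $\gamma_l=1\,{\rm s}^{-1}$ (4\,km cavities with $A^2\approx5\times10^{-5}$), $\eta=0.95$ and no squeezing. Put $X=1/4$, $\Omega_1=35\,{\rm s}^{-1}$, $\Omega_2=10^3\,{\rm s}^{-1}$, $\mu=1.5$ and $u_1=2.5$. Then $\lambda=1.080$ and the bracket equals $14.09$. The right side is $8.97\,{\rm s}^{-1}$, while the left is $8.75\,{\rm s}^{-1}$.

So no such interferometer stays a factor of two below the SQL in amplitude throughout this band (about 5.6 to 160\,Hz), whatever its power. For comparison, the arm-loss limit at $\Omega_1$ is only $\xi^2\ge5\times10^{-6}$ when $J=(2\pi\times100\,{\rm s}^{-1})^3$.

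\section{Optimal speed meter}\label{sec:opt}

\subsection{The least low-frequency noise}

Equation \eqref{SM} is a design curve plus a term proportional to $\gamma_l/\Omega^2$. We ask how small that term can be. Fix a continuous function $\xi_*^2>0$ on $[0,B]$, and require
\begin{equation}\label{req}
 \xi^2(\Omega)\le\xi_*^2(\Omega)+b\,\gamma_l/\Omega^2\,,\qquad 0<\Omega\le B\,.
\end{equation}

\paragraph{Least coefficient.}
{\it Let}
\begin{equation}\label{bstar}
 b_*=\frac2\pi\int_0^B\Phi\bigl(\xi_*^2(\Omega)\bigr)\,d\Omega\,.
\end{equation}
{\it If $b<b_*$, no passive interferometer meets Eq.\,\eqref{req} once $\gamma_l$ is small enough. If $b>b_*$, one does for every small enough $\gamma_l$.}

For the first claim take $\Omega_0=\gamma_l$ in Eq.\,\eqref{rule}, so that $\Sigma_0\le\gamma_l[b+o(1)]$. On $[\delta,B]$, with any fixed $\delta>0$, let $\mu$ be the maximizer in $\Phi(\xi_*^2)$, and let $\mu=0$ elsewhere. Replace $\Sigma$ and $\Sigma_0$ in the integrand by their upper bounds. The integrand then tends uniformly to $\Phi(\xi_*^2)$. Letting $\gamma_l\to0$ and then $\delta\to0$ gives $b\ge b_*$.

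\subsection{A topology that reaches it}

For the second claim it is enough to approach $\xi_*^2$ and $b_*$ with arbitrarily small errors, since we may start from a slightly lower curve. We first design a lossless one-port network and a real vector $\w_0$. The pump and the losses are added last.

\paragraph{Design functions.}
Let $\mu(\Omega)$ be the maximizer in $\Phi(\xi_*^2)$ on $[0,B]$, and define
\[
 p^2=\frac{1+\mu s}{\sinh2\lambda}\,,\qquad q^2=\frac{1+\mu\epsilon}{\sinh2\lambda}\,,\qquad
 \kappa=\mu\xi_*^2 .
\]
The condition $\lambda'(\mu)=\xi_*^2$ reads $\epsilon p^2+sq^2=\xi_*^2$. It implies
\begin{equation}\label{pq}
 2pq=1/\sinh\lambda\,,\qquad p^2+q^2=\coth\lambda-\kappa\,,
\end{equation}
and hence $\kappa\le\tanh(\lambda/2)$.

Lower $\kappa$ slightly, and continue $\lambda$ and $\kappa$ beyond $B$ with arbitrarily small integrals. Give $\lambda$ a positive tail proportional to $\Omega^{-4}$ and $\kappa$ bounded support, keeping $\kappa<\tanh(\lambda/2)$. By the Weierstrass theorem, the products of $e^{2\lambda}-1$ and of $\kappa$ with $(B^2+\Omega^2)^2$ can be approximated uniformly by polynomials in $(B^2+\Omega^2)^{-1}$.

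We may therefore take $e^{2\lambda}-1>0$ and $\kappa<\tanh(\lambda/2)$ to be even rational functions of order $\Omega^{-4}$ at infinity. Recompute $p$ and $q$ from Eq.\,\eqref{pq}, keeping the sign of $p-q$. Then $\epsilon p^2+sq^2$ is uniformly close to $\xi_*^2$ on $[0,B]$, and $(2/\pi)\int_0^\infty(\lambda-\kappa)\,d\Omega$ is close to $b_*$.

\paragraph{Main cavities.}
With $\psi$ from Eq.\,\eqref{psi}, the function $\theta=e^{i\psi}$ is the minimum-phase spectral factor of $e^{-2\lambda}$. It is rational, with $0<|\theta|<1$ in the closed upper half-plane and $\theta(\infty)=1$. Set
\begin{equation}\label{Z}
 Z(z)=\frac{1+i\theta}{1-i\theta}-i-\frac1{\pi i}\int_{-\infty}^\infty\frac{\kappa(t)\,dt}{t-z}\,.
\end{equation}
On the real axis $\Re Z\ge\tanh(\lambda/2)-\kappa>0$, and $\Re Z=O(\Omega^{-4})$. Factor $2\Re Z=|\Gamma|^2$, where $\Gamma=O(\Omega^{-2})$ is rational with $N$ poles, all in the lower half-plane.

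Take a cascade of $N$ single-ended cavities with these poles (compare \cite{Nurdin}), and use complex mode amplitudes, for which $\sigma$ is multiplication by $i$. By Eq.\,\eqref{pars}, the map $\w_0\mapsto\C_p\R\w_0$ is injective. It takes $\mathbb C^N$ into the $N$-dimensional space of strictly proper rational functions with the denominator of $\Gamma$. So some $\w_0$ gives $\C_p\R\w_0=\Gamma$, and the decay of $\Gamma$ implies $\C_p\w_0=0$.

The functions $\w_0^\dagger\R\w_0$ and $Z$ are both causal, vanish at infinity and have the same real part. They therefore coincide. Their behaviour at infinity gives $|\w_0|^2$, and the definition \eqref{defs} gives $d$:
\begin{equation}\label{wd}
 |\w_0|^2=\frac2\pi\int_0^\infty(\lambda-\kappa)\,d\Omega\,,\qquad
 d=1-\frac i2\Bigl[Z(\Omega)-\overline{Z(-\Omega)}\Bigr]=\frac{2\theta}{1+\theta^2}\,.
\end{equation}

\paragraph{Filter cavities.}
Return to quadratures, and let subscripts $\pm$ now denote the sideband components, on which $\sigma=\pm i$. Then $|G_\pm|^2=\Re Z(\pm\Omega)$. Define
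\[
 \chi_\pm=\frac12\left[\coth\lambda-\frac{1\pm i\theta}{1\mp i\theta}\right].
\]
Since $|\theta|=e^{-\lambda}$, we have $|\chi_\pm|=1/(2\sinh\lambda)=pq$. Equation \eqref{pq} gives $p^2+q^2-2\Re\chi_\pm=|G_\pm|^2$. Hence there are unique numbers $P_\pm$, $Q_\pm$, continuous in $\Omega$, such that
\[
 |P_\pm|=p\,,\qquad |Q_\pm|=q\,,\qquad \overline{Q}_\pm P_\pm=\chi_\pm\,,\qquad P_\pm-Q_\pm=G_\pm\,.
\]
If the readout realizes this $P=\U\tilde\f$, Eq.\,\eqref{resp} gives
\begin{equation}\label{lossless}
 \w_0^T\sigma\R\C^T\tilde\f=i(\chi_+-\chi_-)=d\,.
\end{equation}
If, in addition, $Q$ lies along the squeezed input quadrature, the readout noise is $(s|Q|^2+\epsilon|P|^2)/2=sq^2+\epsilon p^2$.

Each of these two requirements prescribes a continuous relative phase of the sidebands. Filter cavities at the output and at the input supply these phases, as in \cite{Kimble,Purdue}. A cavity with pole $\omega_j$ multiplies the sideband ratio by $(\Omega^2-\bar\omega_j^2)/(\Omega^2-\omega_j^2)$. A cascade, with a constant phase shift, thus gives $\overline{\Pi(\Omega^2)}/\Pi(\Omega^2)$ for any polynomial $\Pi$ without real zeros. Such ratios approximate any continuous phase factor uniformly on $[0,B]$.

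Extend $\w_0$ by zeros on the filters. This preserves Eq.\,\eqref{wd} and $\C_p\w_0=0$. Since $d\ne0$ on $[0,B]$, a small rescaling of $\tilde\f$ restores Eq.\,\eqref{lossless} after the approximation.

\paragraph{Static rigidity.}
Add one closed mode with a large detuning $\delta_s$, and give $\w_0$ a component in it so that $\w_0^T\A\sigma\w_0=0$. This is possible for one sign of $\delta_s$. It changes $|\w_0|^2$, and $d$ on $[0,B]$, by $O(1/|\delta_s|)$, which is as small as we wish.

\paragraph{Pump and losses.}
Now give every mode the loss rate $\gamma_l$, and choose $\g=-\A^T\w_0$ with the lossy $\A$. A passive change of basis makes $\g$ a single pumped arm mode, coupled to unpumped cavities. Put $\f=i\Omega\tilde\f$ and $\w=\w_0+i\Omega\tilde\w$, with $\tilde\w$ given by Eq.\,\eqref{tilde}. Then Eq.\,\eqref{adj} holds.

Using $-\A=\A^T+\C^T\C$, $\C_p\w_0=0$ and $\g^T\sigma\w_0=0$, we find $\g^T\sigma\w=\Omega(\Omega+2i\gamma_l)\,\w_0^T\sigma\tilde\w$. Condition \eqref{unb} therefore becomes
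\begin{equation}\label{lossy}
 \w_0^T\sigma\R\C^T\tilde\f=d-\frac{2i\gamma_l}{\Omega+2i\gamma_l}\,.
\end{equation}
The matrix $\R$ tends to its lossless value uniformly on $[0,B]$. So Eq.\,\eqref{lossy} is met by multiplying the lossless $\tilde\f$ by a bounded factor, which tends uniformly to 1 for $\Omega\ge B(\gamma_l/B)^{3/4}$.

The sum noise is $\xi^2=\xi_{\rm r}^2+\gamma_l|\w_0+i\Omega\tilde\w|^2/\Omega^2$, where $\xi_{\rm r}^2$ is the readout noise and $\tilde\w$ is bounded. Above $B(\gamma_l/B)^{3/4}$, $\xi_{\rm r}^2$ tends to its lossless value. Below that frequency it is bounded, and hence $o(\gamma_l/\Omega^2)$. For any fixed $\delta>0$, the second term is at most $(1+\delta)\gamma_l|\w_0|^2/\Omega^2+O(\gamma_l)$. With Eq.\,\eqref{wd}, this proves Eq.\,\eqref{req} for every $b>b_*$.

\subsection{Comparison with the Sagnac speed meter}

At low frequencies the last term of Eq.\,\eqref{SM} has the coefficient
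\[
 b_{\rm SM}=\frac J{\gamma^2}=\frac2\pi\int_0^\infty\frac{\mathcal K_{\rm SM}}2\,d\Omega\,.
\]
Thus $\mathcal K_{\rm SM}/2$ plays the role of $\Phi$ in Eq.\,\eqref{bstar}. The power series of $\cosh^2$ shows that $\lambda(\mu)<\sqrt{\mu(s+\epsilon)}$ for $\mu>0$. Taking for $\xi_*^2$ the design curve in Eq.\,\eqref{SM}, we obtain
\[
 \Phi(\xi_*^2)<\frac{s+\epsilon}{4\xi_*^2}\le\frac{\mathcal K_{\rm SM}}2\,.
\]
The same curve can therefore always be had with less loss noise.

The two costs agree for $\mathcal K_{\rm SM}\to0$, so a weakly coupled speed meter is asymptotically optimal. They separate below the SQL. For $\eta=0.95$ without squeezing, the Sagnac reaches the limit \eqref{old}, $\xi^2=0.229$, at $\mathcal K_{\rm SM}/2=2.29$. The optimal cost of that sensitivity is $\Phi=0.75$, three times smaller. Below this level the Sagnac cannot go at all, while $\Phi$ grows only logarithmically.

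\section{Optical inertia and the best broadband sensitivity}\label{sec:inertia}

\subsection{The limit}

Lowering the design curve raises the loss noise, so there is a best compromise. Let $\xi_{\min}^2$ be the infimum, over all passive interferometers, of the largest value of $\xi^2$ on $[\Omega_1,\Omega_2]$.

\paragraph{Best SQL-beating factor.}
{\it For fixed $0<\Omega_1<\Omega_2$, $0<\eta<1$ and $r\ge0$, as $\gamma_l\to0$,}
\begin{equation}\label{best}
 \xi_{\min}^2=[1+o(1)]\,\frac2\pi\,\frac{\gamma_l(\Omega_2-\Omega_1)}{\Omega_1^2}\,\ln\frac{\Omega_2}{\gamma_l}\,.
\end{equation}

In the proof we use units with $\Omega_2=1$ and write $\ell=\ln(1/\gamma_l)$. We fix a small $\delta>0$ and let it tend to zero after $\gamma_l$. Constants in $O(\cdot)$ may depend on $\delta$, $\Omega_1$, $\eta$ and $r$.

For the lower bound we may assume $\xi^2\le X=\gamma_l\ell^2$ on the band, since otherwise there is nothing to prove. In Eq.\,\eqref{rule} take $\Omega_0=\Omega_1$ and $\mu=1/X$ on $[\Omega_1+\delta,1]$. Then $\lambda\ge\ln(\mu\sqrt{s\epsilon})=[1-o(1)]\ell$. Since $\sinh\lambda=O(\mu)$, both subtracted terms are $O(1)$. Hence
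\[
 \Omega_1^2\,\xi^2(\Omega_1)\ge[1-o(1)]\,\frac2\pi\,\gamma_l(1-\Omega_1-\delta)\,\ell\,,
\]
as required.

\subsection{Cancellation of the inertia over the band}

To reach Eq.\,\eqref{best} we follow the idea of Refs.\,\cite{CDKM,Khalili11} and cancel the inertia with optical springs. A closed mode with normalized power $J_j$ and detuning $t_j$ has $\w_j=\R\g_j$. Its rigidity $\g_j^T\sigma\w_j$ and its loss noise $\gamma_l|\w_j|^2$ are
\begin{equation}\label{spring}
 K_j=\frac{J_jt_j}{t_j^2-z^2}\,,\qquad
 \Sigma_j=\frac{\gamma_lJ_j}2\left[\frac1{|z-t_j|^2}+\frac1{|z+t_j|^2}\right],
\end{equation}
where $z=\Omega+i\gamma_l$. These agree with Ref.\,\cite{Khalili11}.

\paragraph{Choice of springs.}
Let $\mathcal N=\{t:\ \Omega_1-\delta<|t|<1+\delta\}$ and $\Lambda=\ell+\ln\ell$. Put $\lambda=\Lambda$ on $\mathcal N$ and $\lambda=0$ elsewhere. Define $\psi$, $\theta$ and $Z$ as before, with $\kappa=0$.

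The function $Z$ has positive real part in the upper half-plane and decays as $1/z$. By the Herglotz representation \cite{Garnett}, $Z=i\int d\nu(t)/(z-t)$ for a positive measure $\nu$. The behaviour at infinity and the value at $z=i$ give
\begin{equation}\label{mass}
 \int d\nu=\frac2\pi\Lambda(1-\Omega_1+2\delta)\,,\qquad
 \int\frac{d\nu}{1+t^2}\le\frac{1+|\theta(i)|}{1-|\theta(i)|}=O(1)\,.
\end{equation}
As in Eq.\,\eqref{wd},
\begin{equation}\label{sec}
 1+\int\frac{t\,d\nu(t)}{z^2-t^2}=\frac{2\theta}{1+\theta^2}\,.
\end{equation}

For $\Omega$ in the band, $\Im\psi(\Omega+i\gamma_l)=\Lambda-o(1)$, so the right side of Eq.\,\eqref{sec} is $O(e^{-\Lambda})$. On $\mathcal N$ we have $|\theta|=e^{-\Lambda}$, and so $d\nu=[1+O(e^{-\Lambda})]\,dt/\pi$. The constant part of this density contributes nothing to Eq.\,\eqref{sec}, because the integrand is odd in $t$. The remainder contributes $O(\ell e^{-\Lambda})=O(\gamma_l)$. We may therefore discard the part of $\nu$ on $\mathcal N$.

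Outside $\mathcal N$ the integrands are bounded and uniformly continuous. We can replace the rest of $\nu$ by finitely many masses $\nu_j$ at points $t_j\notin\mathcal N$, with arbitrarily small error. The values in Eq.\,\eqref{mass} remain upper bounds, and uniformly on the band
\[
 1+\sum_j\frac{\nu_jt_j}{z^2-t_j^2}=O(\gamma_l)\,.
\]

\paragraph{Rigidity and noise.}
Use one mode for each $j$, with $J_j=\nu_jt_j^2$. Equation \eqref{spring} gives
\[
 \sum_jK_j=\sum_j\nu_jt_j-z^2\sum_j\frac{\nu_jt_j}{z^2-t_j^2}
 =\sum_j\nu_jt_j+\Omega^2+O(\gamma_l)\,.
\]
One more mode, with $J_s/t_s=-\sum_j\nu_jt_j$ and $|t_s|$ large enough, cancels the constant with negligible error and noise. The total rigidity is then $K=\Omega^2+O(\gamma_l)$ across the band.

All $t_j$ are at least $\delta$ away from the band and its mirror image. Hence $\Sigma_j\le\gamma_l\nu_j[1+O(1/(1+t_j^2))]$, and by Eq.\,\eqref{mass}
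\begin{equation}\label{sumS}
 \sum_j\Sigma_j\le\gamma_l\left[\frac2\pi\Lambda(1-\Omega_1+2\delta)+O(1)\right].
\end{equation}

\paragraph{Readout.}
Add an ordinary tuned position meter with vacuum input, phase readout, half-bandwidth $\gamma=1$ and power $J=\gamma_l$. Its back-action force has a spectral density $\rho$ of order $\gamma_l$ on the band. Its efficiency is $\eta'=\eta/(1+\gamma_l)$. It adds to $\Sigma$ the amount
\[
 \frac12\left[\rho+\frac{|K-\Omega^2|^2}{\eta'\rho}\right]=O(\gamma_l)\,.
\]
The total force noise is thus bounded by the right side of Eq.\,\eqref{sumS}. Dividing by $\Omega^2\ge\Omega_1^2$ and using $\Lambda/\ell\to1$ completes the proof of Eq.\,\eqref{best}.

For $\eta=1$ the construction is unchanged, but the lower-bound argument gives only $\lambda\ge[1-o(1)]\ell/2$. In that case we have determined $\xi^2_{\min}$ only to within a factor of two.

\section{Discussion}

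The two loss mechanisms in Eq.\,\eqref{SM} have different standing. The detection-loss limit \eqref{old} belongs to particular topologies. Passive optics with coherent light can beat it over a whole band, by a factor that grows without bound as the cavities improve. This confirms the suggestion of Ref.\,\cite{CDKM}. Squeezing and detection efficiency do not enter Eq.\,\eqref{best} at leading order.

The cavity-loss term cannot be removed by any passive topology or any amount of power. Its least value is given by Eq.\,\eqref{bstar}. For a fixed sub-SQL level, Eq.\,\eqref{finite} places the lower edge of a wide band at $\Omega_1\gtrsim\sqrt{\gamma_l\Omega_2}$. Because the cost is an integral over linear frequency, most of it comes from the top of the band. This gives a quantum-noise reason, independent of mirror heating, to divide the spectrum between separate detectors.

The optimal networks show that the bounds cannot be improved, but they are not proposals for construction. They may need many cavities, large detunings, high power and stabilizing feedback, and we have not minimized these. Equations \eqref{bstar} and \eqref{best} are asymptotic in $\gamma_l$. At a given finite loss, Eqs.\,\eqref{rule} and \eqref{finite} are rigorous bounds, but we do not claim that they are attained. Classical noises are not included.

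Finally, the assumptions show what a detector needs in order to do better. The sum rule does not cover parametric amplification inside or after the interferometer \cite{Korobko23,TsangCaves}, or additional movable mirrors as in the optical bar and optical lever schemes reviewed in \cite{CDKM}. Nor does it cover time-dependent variational readout \cite{DK06} or nonlinear detection. At a given cavity loss, a detector that beats Eq.\,\eqref{rule} must leave the passive class by some such means.

\end{document}
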